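# Approximation Schemes for Composition Ordering Problems with Nonexpansive Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

A composition ordering problem asks for an order in which to apply given functions $f_1,\dots,f_n$ to a number $c$ so that the result is largest. Kawase, Makino and Seimi solved it for monotone linear functions, and proved that two linear pieces already rule out any constant-factor approximation unless P=NP.

We show that this obstruction disappears when the functions do not magnify errors. For **arbitrary** piecewise linear 1-Lipschitz functions on $[0,1]$, with no monotonicity or convexity, an ordering within $\varepsilon$ of optimal can be found in time $C(\varepsilon)$ times a fixed polynomial. The same holds for monotone functions of bounded total expansion. The result extends to functions that must be applied inside prescribed windows, which are then met up to $\varepsilon$.

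As consequences, we obtain efficient polynomial-time approximation schemes for the stock size problem and its alternating version, improving the ratios $3/2$ and $1.79$, and for a broad class of time-dependent scheduling problems. We finally prove that, unless P=NP, the scheme cannot be made fully polynomial and extends neither to polynomial expansion nor to the plane.

## 1 Introduction

We study the approximability of the composition ordering problems of Kawase, Makino and Seimi [11]. An instance consists of continuous piecewise linear functions $f_1,\dots,f_n:\mathbb R\to\mathbb R$ and a number $c$, all given by rational data. The *orbit* of a permutation $\sigma$ of $[n]=\{1,\dots,n\}$ is
$$x_0=c,\qquad x_t=f_{\sigma(t)}(x_{t-1})\quad(t=1,\dots,n).$$
The goal is to maximize $x_k$. We have $k=n$ in the *total* problem, $k$ is given in the *exact $k$-composition* problem, and $k$ is free in the *partial* problem.

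For example, let $f_1(x)=|x-\frac34|$, $f_2(x)=\frac{x+1}2$, $f_3(x)=1-x$ and $c=\frac12$. The only optimal total ordering is $(2,1,3)$. Its orbit $\frac12,\frac34,0,1$ reaches the best value by way of the worst one.

Let $L_i$ be the largest absolute slope of $f_i$. We call $f_i$ *nonexpansive* if $L_i\le1$, and we call $\prod_i\max\{1,L_i\}$ the *expansion* of the instance. *Monotone* always means nondecreasing. An *efficient polynomial-time approximation scheme* (EPTAS) has relative error $\varepsilon$ and runs in time $C(\varepsilon)\cdot\mathrm{poly}$, where poly is a polynomial of fixed degree in the input length.

Exact algorithms are known for monotone linear functions [11] and for linear functions of which few are decreasing [13]. On the other hand, no constant-factor approximation exists for monotone functions with two pieces unless P=NP [11]. That proof uses a very steep function to magnify a tiny gap. No such function occurs in the three problems below.

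### Time-dependent scheduling

Job $i$ has a ready time $r_i\ge0$ and needs $p_i(t)\ge0$ units of time if it starts at $t$. Here $p_i$ is continuous and piecewise linear, and $t+p_i(t)$ is monotone. As observed in [11], minimizing the makespan on one machine is the minimum total composition ordering problem for
$$f_i(t)=\max\{t,r_i\}+p_i(\max\{t,r_i\}).\tag{1}$$
These functions are nonexpansive if the $p_i$ are nonincreasing. Their expansion is bounded if the deterioration rates have a bounded sum. Algorithms for many special forms of $p_i$ are collected in [7]. For constant $p_i$ and identical parallel machines, Hall and Shmoys [8] gave an approximation scheme.

### Stock size problem

We are given numbers $a_1,\dots,a_n$ with sum zero, which represent deliveries to and withdrawals from a warehouse. They must be ordered so that all partial sums are nonnegative and the largest is as small as possible. This is a composition ordering problem for the translations $x+a_i$, in which the orbit must stay in a short interval. In the *alternating* version, positive and negative numbers must alternate.

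Kellerer, Kotov, Rendl and Woeginger [12] gave a $3/2$-approximation in 1998. Newman, Röglin and Seif [16] gave a $1.79$-approximation for the alternating version, and left open whether either problem has an approximation scheme. We know of no better ratios.

### Free-order secretary problem

Choosing the order in which to interview applicants with independent values $X_i\ge 0$ is the composition ordering problem for $f_i(x)=\mathbf E[\max\{X_i,x\}]$ [11]. It is NP-hard [1] and has an EPTAS [15, 18]. These schemes, and the one of Fu, Li and Xu [5] for stochastic dynamic programs, are the closest earlier positive results. They rely on a state that moves in one direction, so that it passes only once through each of a bounded number of levels.

### Main results

We consider instances that satisfy one of the following conditions.

- **(A)** All functions are nonexpansive. In this case we put $\Lambda=1$.
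- **(B)** All functions are monotone, and the expansion is at most $\Lambda$.

**Theorem 1.** *Suppose that (A) or (B) holds, every $f_i$ maps $[0,1]$ into itself, and $c\in[0,1]$. Then the maximum total, partial and exact $k$-composition ordering problems can be solved with additive error $\varepsilon$ in time $C(\varepsilon,\Lambda)\cdot\mathrm{poly}$. The same holds for minimizing $x_k$, or its distance from a given number.*

We prove a stronger statement, which controls the whole orbit. Suppose that we are given $k$ and *windows* $D_0,D_1,\dots,D_n\subseteq[0,1]$, each a finite union of closed rational intervals. An ordering is *$\varepsilon$-feasible* if
$$\operatorname{dist}(x_{t-1},D_{\sigma(t)})\le\varepsilon\quad(t=1,\dots,k)\qquad\text{and}\qquad\operatorname{dist}(x_k,D_0)\le\varepsilon .$$
It is *feasible* if it is $0$-feasible.

**Theorem 2.** *Suppose that (A) or (B) holds. There is an algorithm with running time $C(\varepsilon,\Lambda)\cdot\mathrm{poly}$ that finds an $\varepsilon$-feasible ordering whenever a feasible ordering exists.*

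In the following consequences the error is relative and no constraint is violated.

**Theorem 3.** *For every fixed $\Lambda$, the following problems have an EPTAS.*

*(i) The stock size problem and the alternating stock size problem.*

*(ii) Time-dependent makespan minimization with ready times on any number of identical machines, if the functions (1) have expansion at most $\Lambda$.*

*(iii) The maximum partial composition ordering problem on $\mathbb R$ with $c\ge0$, under (B).*

Part (iii) contains the free-order secretary problem. It also shows that unbounded expansion is essential to the inapproximability of the partial problem in [11].

Theorem 1 is limited in three directions.

**Theorem 4.** *The following statements hold for the maximum total composition ordering problem.*

*(i) For nonexpansive functions on $[0,1]$, it is NP-hard to achieve additive error $1/(3n)$.*

*(ii) Fix $\gamma\in(0,1)$. For monotone functions on $[0,1]$ with expansion at most $n^\gamma$, it is NP-hard to distinguish optimal value $1$ from optimal value at most $\gamma$.*

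*(iii) Consider maps of $[0,1]^2$ into itself that are nonexpansive in the $\ell_1$-norm, with the final second coordinate as the objective. Unless P=NP, some constant additive error cannot be achieved in polynomial time.*

Table 1 summarizes the situation, with new results in bold.

| Functions | Result | Reference |
|---|---|---|
| monotone linear | exact, $O(n\log n)$ | [11] |
| linear, $d\ge1$ of them decreasing | exact, $O(d2^dn^6)$ | [13] |
| monotone, two pieces | no constant factor | [11] |
| $\mathbf E[\max\{X_i,x\}]$ | NP-hard, EPTAS | [1, 15, 18] |
| stock size, alternating stock size | ratios $3/2$, $1.79$ | [12, 16] |
| stock size, alternating stock size | **EPTAS** | Theorem 3 |
| nonexpansive on $[0,1]$ | **additive scheme** | Theorem 1 |
| monotone on $[0,1]$, expansion $O(1)$ | **additive scheme** | Theorem 1 |
| monotone on $[0,1]$, expansion $n^\gamma$ | **no additive scheme** | Theorem 4 |
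| nonexpansive on $[0,1]^2$ | **no additive scheme** | Theorem 4 |

*Table 1: Approximability of composition ordering. Negative entries assume P≠NP.*

The difficulty in Theorem 2 is that an orbit may cross the interval $\Omega(n)$ times. If the functions are rounded to a bounded number of types, the $n$ rounding errors accumulate. We therefore make the errors cancel. The key is a rearrangement lemma: any walk in an interval can be reordered into a nested structure of small depth, while the starting point of every step moves only slightly.

The factor $C(\varepsilon,\Lambda)$ is an iterated exponential, and we have not tried to optimize it.

### Organization of the paper

Section 2 reduces Theorem 2 to a problem about translations, which Section 3 solves. Section 4 derives Theorems 1 and 3, and Section 5 proves Theorem 4. A rounding lemma is proved in the Appendix.

## 2 From Compositions to Walks

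A *state* is a pair of a *mode* in $\{+1,-1\}$ and a real *position*. A *step* has an initial mode, a final mode, an *anchor* in $[-1,1]$ and a *displacement* in $[-4,4]$.

A *walk* $W$ is a sequence of steps in which each final mode is the next initial mode. We write $a(W)$ for its total displacement. If $W$ is started at position $w$, each step starts at $w$ plus the displacements of the earlier steps. The *deviation of $W$ from $w$* is then the largest distance between the start of a step and its anchor.

**Definition 5.** An instance of the *walk problem* consists of finite sets of steps $E_1,\dots,E_n$, an integer $k\ge1$, a position $c\in[0,1]$, and a target state $(s^*,w^*)$ with $|w^*|\le1$. A *$\delta$-solution* is a walk $W$ from mode $+1$ to mode $s^*$ such that

- $W$ consists of $k$ steps taken from $k$ different sets,
- its deviation from $c$ is at most $\delta$, and
- $|c+a(W)-w^*|\le\delta$.

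**Lemma 6.** *Let $\eta\le1/16$ be a power of two. In time $C(\eta)\cdot\mathrm{poly}$, one can find an $18\eta$-solution whenever an $\eta$-solution exists.*

Section 3 proves this lemma. Here we deduce Theorem 2 from it. We may assume that $\varepsilon\le1$, $k\ge1$ and $c\in[0,1]$.

Let $\eta$ be the largest power of two not exceeding $\varepsilon/(252\Lambda)$, and put $\delta=18\eta$. For $i=0,\dots,n$, choose a set $G_i\subseteq D_i$ of $O(n\Lambda/\eta)$ rational points such that every point of $D_i$ is within $\eta/((\Lambda+1)(n+1))$ of $G_i$.

For $i\in[n]$, $p\in G_i$ and $s=\pm1$, define
$$\pi_{i,p}(s)=\begin{cases}-1&\text{if } f_i(p+8\delta s)<f_i(p),\\ +1&\text{otherwise.}\end{cases}$$
Put into $E_i$ a step from mode $s$ to mode $s'=\pi_{i,p}(s)$, with anchor $sp$ and displacement $s'f_i(p)-sp$. Omit the step if this displacement is outside $[-4,4]$. The mode records the side to which an error of size $8\delta$ is carried. The targets we try are the states $(s^*,s^*p^*)$ with $s^*=\pm1$ and $p^*\in G_0$.

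**Lemma 7.** *(a) If a feasible ordering exists, then one of these targets has an $\eta$-solution.*

*(b) Every $\delta$-solution for one of these targets lists the first $k$ functions of an $\varepsilon$-feasible ordering.*

*Proof.* Consider a walk whose $t$-th step comes from the function $f_{\sigma(t)}$ and the point $p_t$. Let $(s_t,w_t)$ be the state before step $t$, let $(s_{k+1},w_{k+1})$ be the final state, and put $p_{k+1}=p^*$. Define
$$o_t=w_t-s_tp_t,\qquad g_t=f_{\sigma(t)}(p_t)-p_{t+1}.$$
By the definition of the displacements,
$$o_1=c-p_1,\qquad o_{t+1}-o_t=s_{t+1}g_t.\tag{2}$$

(a) Given a feasible orbit, let $p_t$ be a point of $G_{\sigma(t)}$ nearest to $x_{t-1}$, and let $p^*$ be a point of $G_0$ nearest to $x_k$. The modes are determined by $s_1=+1$. Both $|o_1|$ and all $|g_t|$ are at most $\eta/(n+1)$, so (2) gives $|o_t|\le\eta$ for all $t$. In particular all positions lie in $[-2,2]$, and none of the required steps was omitted.

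(b) We have $|o_t|\le\delta$, and hence $|g_t|\le2\delta$. Let $(x_t)$ be the true orbit of $\sigma$ and put $e_t=x_{t-1}-p_t$. Then $e_1=o_1$ and
$$e_{t+1}=f_{\sigma(t)}(p_t+e_t)-f_{\sigma(t)}(p_t)+g_t.\tag{3}$$
Since $14\Lambda\delta\le\varepsilon$, it suffices to prove that $|e_t|\le14\Lambda\delta$ for $t\le k+1$.

**Case (A).** Suppose that $t_1$ is the first index with $|e_{t_1}|>14\delta$. Let $t_0<t_1$ be the last earlier index with $|e_{t_0}|\le8\delta$. By (3), $|e_{t_0+1}|\le10\delta$.

Let $\xi_t$ be the sign of $e_t$. For $t_0<t<t_1$ we have $|e_t-8\delta\xi_t|\le6\delta$. Thus $e_{t+1}$ differs from $f_{\sigma(t)}(p_t+8\delta\xi_t)-f_{\sigma(t)}(p_t)$ by at most $8\delta$. Since $|e_{t+1}|>8\delta$, the two numbers have the same sign, that is,
$$\xi_{t+1}=\pi_{\sigma(t),p_t}(\xi_t).$$
The modes obey the same recursion, so once $\xi_t=s_t$, the two sequences agree up to $t_1$. Hence the products $\xi_ts_t$ for $t_0<t\le t_1$ form a run of $-1$'s followed by a run of $+1$'s.

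By (2) and (3), for $t_0<t<t_1$,
$$|e_{t+1}|=\xi_{t+1}e_{t+1}\le|e_t|+\xi_{t+1}s_{t+1}(o_{t+1}-o_t).$$
On each of the two runs, the last term telescopes to at most $2\delta$. Therefore $|e_{t_1}|\le14\delta$, a contradiction.

**Case (B).** All modes equal $+1$, and $e_{t+1}=\lambda_te_t+g_t$ for some $\lambda_t\in[0,L_{\sigma(t)}]$. The numbers $y_t=e_t-o_t$ satisfy $y_1=0$ and
$$y_{t+1}=\lambda_ty_t+(\lambda_t-1)o_t .$$
If $\lambda_t\le1$, then $|y_{t+1}|\le\max\{|y_t|,\delta\}$. If $\lambda_t>1$, then $|y_{t+1}|+\delta\le\lambda_t(|y_t|+\delta)$. So the quantity $\max\{|y_t|,\delta\}+\delta$ starts at $2\delta$ and grows by a factor of at most $\max\{1,\lambda_t\}$ in step $t$. It follows that $|e_t|\le2\Lambda\delta$. ∎

Running the algorithm of Lemma 6 for every target now proves Theorem 2.

## 3 The Walk Problem

In this section we prove Lemma 6. Let $\kappa=2^{-\ell}\le\eta$ be a second scale, to be fixed below. A *loop* is a walk whose initial and final modes agree. Its displacement need not be zero.

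**Definition 8.** A concatenation $W_1\cdots W_r$ of loops is a *flat product* if the numbers $0,a(W_1),a(W_1W_2),\dots,a(W_1\cdots W_r)$ lie in an interval of length $\kappa$. The *height* of a nonempty walk is the least depth of an expression that builds it from single steps by two operations: concatenation of two walks, and flat product of any number of loops. A single step has height $0$.

This notion is modelled on Simon's factorization forests [19]. Our algorithm makes an error of $\kappa$ times a polynomial in the height. Factorizing a walk in its given order, by cutting at its returns to one interval of length $\kappa$ after another, gives height $O(1/\kappa)$, which is too large. The key lemma says that a mild reordering makes the height polylogarithmic in $1/\kappa$.

**Lemma 9.** *Suppose that all positions of a walk started at $c$ lie in $[-2,2]$. Its steps can be reordered into a walk with the same initial and final modes and with height at most*
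$$h=\frac8\eta\,(2\ell^2+2\ell+4),$$
*so that the start of every step moves by at most $15\eta$.*

We give the algorithm first and prove Lemma 9 afterwards.

### 3.1 Algorithm

Let $\ell$ be the least positive integer with
$$22(h+1)^3\kappa\le\eta.\tag{4}$$
It exists because $h$ is polynomial in $\ell$. Put $\tau=(h+1)\kappa$.

A *grid state* is a state whose position is a multiple of $\kappa$ in $[-3,3]$. A *pattern* is a sequence of grid states $(s_0,u_0),\dots,(s_r,u_r)$ with $1\le r\le2^h$. It has *slots* $1,\dots,r$, each marked *single* or *flat*. Slot $i$ may be flat only if $s_{i-1}=s_i$ and $|u_i-u_{i-1}|\le3\tau$.

The algorithm tries every *root pattern* with
$$s_0=+1,\qquad|u_0-c|\le\kappa,\qquad s_r=s^*,\qquad|u_r-w^*|\le\eta+\kappa .$$
From it, we build a tree whose nodes carry patterns. The root has level $h$. If a node has level $j\ge1$ and its slot $i$ is flat, we attach to this slot one child of level $j-1$ for each pattern that begins and ends with $(s_{i-1},u_{i-1})$. The number of root patterns and the size of the tree are bounded in terms of $\eta$ alone.

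A step *fits* a single slot $i$ if

- it goes from mode $s_{i-1}$ to mode $s_i$,
- its anchor is within $16\eta+\tau$ of $u_{i-1}$, and
- its displacement is within $2\tau$ of $u_i-u_{i-1}$.

An *assignment* does one of two things with each of the sets $E_1,\dots,E_n$. It discards the set, or it places one of its steps in a single slot of the tree that the step fits. For a node $v$, let $T(v,i)$ be the total displacement placed in the first $i$ slots of $v$ and in the subtrees attached to them.

We call an assignment *$b$-balanced* if there are integers $0\le m_v\le n$ with the following properties.

- **(C1)** $m_{\rm root}=1$, and $m_{v'}\le nm_v$ for every child $v'$ of $v$.
- **(C2)** Each single slot of $v$ receives exactly $m_v$ steps, and exactly $n-k$ sets are discarded.
- **(C3)** $|T(v,i)-m_v(u_i-u_0)|\le b\tau m_v$ for every node $v$ and every slot $i$ of $v$.

**Lemma 10.** *If an $\eta$-solution exists, then some root pattern admits a $2$-balanced assignment.*

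*Proof.* The positions of an $\eta$-solution lie in $[-2,2]$. Lemma 9 gives a walk $W$ with the same final state, height at most $h$, deviation at most $16\eta$, and positions in $[-3,3]$.

A walk of height at most $j$ is a concatenation of at most $2^j$ parts, each a single step or a flat product of walks of height at most $j-1$. Split $W$ in this way, and round the endpoints of its parts to nearest grid states. This gives a root pattern, and we send $W$ to the root.

We continue recursively. Consider a factor of the flat product in slot $i$ of some node. Split it into parts, round the states between the parts, and use $(s_{i-1},u_{i-1})$ as both its first and its last grid state. Send the factor to the child with this pattern.

Each nesting adds at most $\kappa$ to the distance between a true position and the grid position representing it, so this distance never exceeds $\tau$. Hence every flat slot satisfies $|u_i-u_{i-1}|\le2\tau+\kappa\le3\tau$, and every step fits its slot.

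Let $m_v$ be the number of subwalks sent to $v$, and discard the unused sets. The subwalks sent to $v$ are disjoint and nonempty, so $m_v\le n$, and (C1) and (C2) hold. In each of them, the first $i$ parts have displacement within $2\tau$ of $u_i-u_0$. Summing over the subwalks gives (C3). ∎

The conditions (C1)–(C3) are linear, and their number depends only on $\eta$. This leads to the next lemma, which is proved in the Appendix.

**Lemma 11.** *If a $2$-balanced assignment exists, then a $3$-balanced assignment and its integers $m_v$ can be found in time $C(\eta)\cdot\mathrm{poly}$.*

It remains to turn the averages in (C3) into bounds for individual walks. We use three elementary rules. The first is the one-dimensional Steinitz argument, and the third is familiar from the balancing of row sums [4].

**Greedy rule.** Suppose that numbers in $[-\beta,\beta]$ have sum $S$. Take a positive number when the current sum is at most $0$, and a nonpositive number otherwise. When the required kind runs out, append the rest. The partial sums stay in $[-\beta,\beta]$ during the first phase, and then move monotonically to $S$.

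**Pile rule.** To divide numbers in $[-\beta,\beta]$ among $m$ piles, put each positive number on a pile of least sum and each other number on a pile of greatest sum. Any two pile sums always differ by at most $\beta$.

**Pairing rule.** Suppose that each of two lists of $m$ numbers lies in an interval of length $\beta$. Sort them in opposite directions and add them termwise. The sums again lie in an interval of length $\beta$, since the difference of two sums is a difference of two numbers in $[0,\beta]$.

**Lemma 12.** *A $3$-balanced assignment can be turned into an $18\eta$-solution in time $C(\eta)\cdot\mathrm{poly}$.*

*Proof.* For $j\ge-1$, put
$$\alpha_j=(3j+7)\tau,\qquad\Delta_j=16\eta+\tau+3(j+1)\alpha_j .$$
We claim that, for each node $v$ of level $j$, the steps in its subtree can be arranged into $m_v$ walks from mode $s_0$ to mode $s_r$. Each has displacement within $\alpha_j$ of $u_r-u_0$ and deviation at most $\Delta_j$ from $u_0$. Empty walks are allowed when $s_0=s_r$.

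We use induction on $j$. If $m_v=0$, the subtree contains no steps by (C1) and (C2). So let $m=m_v\ge1$. For each slot $i$ we first form $m$ *pieces*. Their displacements will differ pairwise by at most $\alpha_{j-1}$, and their deviations from $u_{i-1}$ will be at most $\Delta_{j-1}+2\alpha_j$.

For a single slot, the pieces are its steps. They have these properties because they fit the slot and $4\tau\le\alpha_{j-1}$.

For a flat slot, the children, if any, supply loops with displacements in $[-\alpha_{j-1},\alpha_{j-1}]$ and deviation at most $\Delta_{j-1}$ from $u_{i-1}$. Divide them among $m$ piles by the pile rule. By (C3) and the definition of a flat slot, the average displacement of a pile has absolute value at most $9\tau$. So each pile has absolute displacement at most $\alpha_{j-1}+9\tau\le2\alpha_j$. Order each pile by the greedy rule. Every loop then starts within $2\alpha_j$ of the start of its pile, so the piles are the required pieces.

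Now concatenate the pieces slot by slot, using the pairing rule. After $i$ slots, the $m$ displacements differ pairwise by at most $\alpha_{j-1}$, and by (C3) their average is within $3\tau$ of $u_i-u_0$. Each is therefore within $\alpha_j$ of $u_i-u_0$. Consequently the deviation from $u_0$ is at most $\Delta_{j-1}+3\alpha_j\le\Delta_j$. This proves the claim.

At the root we obtain one walk with $k$ steps. Since $\alpha_h\le7(h+1)\tau$, inequality (4) gives $\alpha_h\le\eta$ and $\Delta_h\le17\eta$. Its deviation from $c$ is at most $17\eta+\kappa\le18\eta$, and it ends within $\alpha_h+\eta+2\kappa\le4\eta$ of $w^*$. ∎

Lemmas 10–12 together prove Lemma 6.

### 3.2 The proof of Lemma 9

The *height of a sequence of real numbers* is the height of a walk with these displacements and a constant mode. Heights add under substitution: if the loops $W_1,\dots,W_r$ share a mode and have height at most $h'$, and the sequence $(a(W_i))_i$ has height at most $h''$, then $W_1\cdots W_r$ has height at most $h'+h''$. Empty parts of a concatenation are ignored below.

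**Lemma 13.** *A sequence with $\sum_i|a_i|\le1$ has height at most $2\ell+1$.*

*Proof.* We show that $\sum_i|a_i|\le2^j\kappa$ implies height at most $2j+1$. If $j=0$, the sequence is a flat product. Otherwise, choose a term such that the parts before it and after it each carry at most half of $\sum_i|a_i|$. Apply induction to these parts and use two concatenations. ∎

Next we treat arbitrary total variation, when we are free to choose the order.

**Lemma 14.** *Let $j\ge0$ and $\beta=2^{j-1}\kappa\le\eta$. Suppose that numbers in $[-\beta,\beta]$ have sum $S$, where $|S|\le2\eta$. They can be ordered so that the height is at most $(j+1)(2\ell+2)$ and every partial sum has absolute value at most $|S|+4\beta$.*

*Proof.* For $j=0$, use the greedy rule. The first phase is a flat product, since $2\beta=\kappa$. The second has total variation at most $|S|+\beta\le1$, so Lemma 13 applies to it.

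Let $j\ge1$, and call a number *large* if its absolute value exceeds $\beta/2$. We group the numbers into ordered blocks, starting from singletons.

First join large positive numbers to large negative numbers in pairs, for as long as possible. Each pair has its sum in $[-\beta/2,\beta/2]$. By symmetry, assume that the remaining large numbers are positive. To each of them in turn, append blocks of negative sum until its sum is at most $\beta/2$ or no such block is left. Its sum stays positive, so the new block is never appended to another one.

By Lemma 13 and substitution, every block has height at most $2\ell+2$. The partial sums inside a block have absolute value at most $2\beta$.

If all block sums lie in $[-\beta/2,\beta/2]$, order the blocks by induction. The height is at most $j(2\ell+2)+(2\ell+2)$, and the partial sums are bounded by $|S|+2\beta+2\beta$.

Otherwise no block of negative sum is left, so the absolute values of the block sums add up to $S\le1$. By Lemma 13, any order of the blocks gives height at most $(2\ell+1)+(2\ell+2)$, and the partial sums are bounded by $|S|+2\beta$. ∎

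We shall reorder at $8/\eta$ nested levels. If each level moved the steps by $O(\eta)$ in an uncontrolled direction, the total movement could be a constant. The next lemma lets us choose the direction. The *start* of a term is the sum of the terms before it.

**Lemma 15.** *Suppose that the partial sums of a sequence, including $0$, lie in an interval of length $\eta$. It has a reordering of height at most $2\ell^2+2\ell+2$ in which the start of every term changes by an amount in $[-15\eta,0]$. The same holds with $[0,15\eta]$.*

*Proof.* The second statement follows from the first by changing all signs. All terms and all partial sums lie in $[-\eta,\eta]$.

Suppose that the positive terms sum to less than $7\eta$, or that the negative terms sum to more than $-7\eta$. Then the total variation is at most $15\eta\le1$. We keep the order and use Lemma 13.

Otherwise, let $U$ be the shortest prefix of the subsequence of negative terms that has sum at most $-7\eta$. Let $V$ be the shortest suffix of the subsequence of positive terms that has sum at least $7\eta$. Their sums lie in $[-8\eta,-7\eta]$ and $[7\eta,8\eta]$, so the remaining terms have their sum in $[-2\eta,2\eta]$.

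Order the remaining terms by Lemma 14 with $\beta=\eta$, and call the result $M$. In this application $j+1\le\ell$. Lemma 13 applies to $U$ and $V$, so the sequence $UMV$ has height at most $\ell(2\ell+2)+2$.

No start increases:

- A term of $U$ is preceded by exactly the negative terms that preceded it originally.
- A term of $V$ is followed by exactly the positive terms that followed it originally, and the total sum is unchanged.
- A term of $M$ starts within $6\eta$ of the sum of $U$, and hence in $[-14\eta,-\eta]$.

Finally, all new starts are at least $-14\eta$ and all old starts are at most $\eta$. ∎

*Proof of Lemma 9.* Partition $\{+1,-1\}\times[-2,2]$ into $8/\eta$ *cells*, each consisting of one mode and an interval of length $\eta$. The *interior states* of a subwalk of the original walk are the states between its consecutive steps. We prove the following statement by induction on $j$.

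> Let $W$ be a nonempty contiguous subwalk whose interior states meet at most $j$ cells, and let $|e|\le15\eta$. Then $W$ can be reordered into a walk with the same end modes and height at most $j(2\ell^2+2\ell+4)$ that has the following property. If it is started at the original start of $W$ plus $e$, then every step starts within $15\eta$ of its original start.

This is clear for a single step, which covers $j=0$. Otherwise choose a cell that contains an interior state, and cut $W$ at all its interior states in that cell:
$$W=U\,W_1\cdots W_r\,V\qquad(r\ge0).$$
The interior states of each part meet at most $j-1$ cells. The $W_i$ are loops in a common mode, and their displacements satisfy the hypothesis of Lemma 15.

Permute the $W_i$ by that lemma, moving their starts downward if $e\ge0$ and upward if $e<0$. Then $W_i$ starts at its original start plus some $e_i$, and the choice of direction ensures that $|e_i|\le15\eta$. The parts $U$ and $V$ are still shifted by $e$.

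Apply induction to every part with its own shift. This changes neither the displacement nor the end modes of any part. Substitution adds at most $2\ell^2+2\ell+2$ to the height, and attaching $U$ and $V$ adds two more. This completes the induction.

The lemma is the case $j=8/\eta$ and $e=0$. ∎

## 4 Applications

*Proof of Theorem 1.* Take $D_1=\dots=D_n=[0,1]$, and let $D_0$ range over $\lceil2/\varepsilon\rceil$ intervals of length at most $\varepsilon/2$ that cover $[0,1]$. Apply Theorem 2 with tolerance $\varepsilon/2$, for every allowed $k$. Every attainable value is within $\varepsilon$ of the value of some ordering found. Return the best of these orderings. ∎

*Proof of Theorem 3.* Assume that $\varepsilon<1/4$. In each problem the optimal value OPT is a nonnegative rational of polynomial length, and the case $\mathrm{OPT}=0$ is trivial. By trying $\mathrm{poly}/\varepsilon$ values and keeping the best outcome, we may assume that we know $U$ with
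$$\mathrm{OPT}\le U\le(1+\varepsilon)\mathrm{OPT}.$$
Rescaling the line preserves slopes. So Theorem 2 applies to windows in $[0,3U]$ with tolerance $\varepsilon U$.

(i) Use $f_i(x)=x+a_i$, $c=0$ and $k=n$, with all windows equal to $[0,U]$. We obtain an ordering whose partial sums lie in $[-\varepsilon U,(1+\varepsilon)U]$. Rotate it cyclically so that it begins just after a least partial sum. Since the total is zero, the partial sums now lie in $[0,(1+2\varepsilon)U]$.

For the alternating version, give a positive number $a_i$ the function $x+a_i+2U$ and the window $[0,U]$. Give a negative number the function $x+a_i-2U$ and the window $[2U,3U]$. Take $D_0=[0,U]$. An optimal alternating ordering is feasible.

In the ordering found, the orbit is at least $(2-\varepsilon)U$ after a positive number. It is at most $(1+\varepsilon)U$ at the start and after a negative number. The windows therefore force the signs to alternate, beginning with a positive number. The partial sums again lie in $[-\varepsilon U,(1+\varepsilon)U]$. A least one occurs after an even number of terms, so the rotation preserves alternation.

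(ii) Let $m\le n$ be the number of machines. Take the functions (1) together with $m-1$ copies of the constant function $0$, which leave the expansion unchanged. Let $c=0$ and let all windows be $[0,U]$.

The constant functions cut a total ordering into $m$ job sequences, and the orbit lists their completion times. An optimal schedule gives a feasible ordering, because starting a job as early as possible never delays it. The ordering found has makespan at most $(1+\varepsilon)U$.

(iii) By monotonicity, deleting a function that does not increase the current value cannot decrease the final value. Hence some optimal orbit lies in $[0,\mathrm{OPT}]$. Take $D_1=\dots=D_n=[0,U]$ and $D_0=[U/(1+\varepsilon),U]$, and try every $k$. We obtain a value of at least $(1-2\varepsilon)\mathrm{OPT}$. ∎

## 5 Negative Results

We use two NP-complete problems [6].

- **Directed Hamiltonian Path.** Given a digraph on $\{0,\dots,n\}$, is there a path from $0$ to $n$ through all vertices?
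- **3-Partition.** Given $3m$ integers in $(B/4,B/2)$, written in unary and with sum $mB$, can they be divided into $m$ groups of sum $B$?

We also use the fact that the traveling salesman problem with distances $1$ and $2$ has no polynomial-time approximation scheme unless P=NP [17, 3].

### 5.1 Polynomially small error

*Proof of Theorem 4 (i).* Let $N(v)$ be the set of in-neighbors of $v$, and let the distance to the empty set be infinite. Put $c=0$ and
$$f_v(x)=v-\min\{\tfrac12,\operatorname{dist}(x,N(v))\}\qquad(v\in[n]).$$
These functions are nonexpansive and map $[0,n]$ into itself.

As long as an ordering follows arcs, its orbit equals the current vertex. After the first missing arc, every orbit point has fractional part $\frac12$. So the optimal value is $n$ if the required path exists, and at most $n-\frac12$ otherwise. Rescale by $1/n$. ∎

### 5.2 Polynomial expansion

*Proof of Theorem 4 (ii).* As in [11], one steep function magnifies a small gap. Given a 3-Partition instance $(a_i)$, put $T=mB+m-1$, $K=\lceil T/\gamma\rceil$ and $c=0$. Take the following monotone functions, each truncated from above at $K$:
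$$x+a_i\quad(i\in[3m]),$$
$$\varphi_j(x)=x+1-\tfrac1m\min\{1,\,|x-(jB+j-1)|\}\quad(j\in[m-1]),$$
$$\psi(x)=\max\{x,\;K+mK(x-T)\}.$$

Without $\psi$, the value $T$ is reached exactly when all other functions are used and each $\varphi_j$ is applied at $jB+j-1$. This is possible if and only if the partition exists. In that case, applying $\psi$ last gives $K$.

Any other composition without $\psi$ has value at most $T-1/m$. Indeed, an unused function loses at least $1$, and the first misplaced $\varphi_j$ is applied at an integer and loses $1/m$. Since $\psi$ is the identity on $[0,T-1/m]$, the optimal value is at most $T\le\gamma K$ when no partition exists.

The expansion is at most $3mK$, which is polynomial in the input length. Rescale by $1/K$, and add identity functions until $n^\gamma\ge3mK$. ∎

### 5.3 Two dimensions

*Proof of Theorem 4 (iii).* Consider a traveling salesman instance on $[n]$ with distances $1$ and $2$. Let $N_v$ consist of the numbers $u/n$ for which $u$ is at distance $1$ from $v$. Start at $(0,0)$ and use the maps
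$$F_v(x,y)=\Bigl(\tfrac vn,\ \min\bigl\{1,\ y+\max\{0,\tfrac1n-\operatorname{dist}(x,N_v)\}\bigr\}\Bigr).$$
They are nonexpansive in the $\ell_1$-norm.

The final second coordinate is $e(\sigma)/n$, where $e(\sigma)$ counts the consecutive pairs of $\sigma$ at distance $1$. The tour given by $\sigma$ has length $2n-e(\sigma)$ or $2n-e(\sigma)-1$. Additive error $\varepsilon$ therefore yields a tour within $\varepsilon n+1$ of the optimum, which is at least $n$. If every $\varepsilon>0$ were achievable, this would be an approximation scheme for the traveling salesman instances. ∎

## Appendix: Omitted Proof

### Proof of Lemma 11

A mixed integer linear program with $p$ integer variables can be solved in time $C(p)\cdot\mathrm{poly}$ [14, 10]. We use such a program as a relaxation, following Jansen [9]. The idea of cutting long alternating cycles into short ones before rounding is from Arora, Frieze and Kaplan [2].

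**The relaxation.** The *bins* are the single slots of the tree, together with one extra bin for discarded sets. Let $R$ be their number. An *option* of $E_i$ is one of its steps together with a slot that the step fits, or the extra bin with displacement $0$. The *load* of an assignment is the vector in $\mathbb R^R$ of the total displacements in the bins.

Put $q=\lceil20R^3/\tau\rceil$. The *bucket* of an option with displacement $a$ is the pair consisting of its bin and $\lfloor q^2a\rfloor$. There are at most $9Rq^2$ buckets. The *type* of $E_i$ is the set of buckets of its options. The number of types is bounded in terms of $\eta$.

Introduce a variable $y_{i,o}\ge0$ for each option $o$ of $E_i$, with $\sum_oy_{i,o}=1$. For each type $\theta$ and bucket $B$, require that
$$n_{\theta,B}=\sum_{E_i\text{ of type }\theta}\ \sum_{o\text{ in bucket }B}y_{i,o}$$
be an integer. Add the integer variables $m_v\in[0,n]$ and the constraints (C1)–(C3) with $b=2$, written linearly in $y$ and $m$. The program is feasible by hypothesis, and we find a solution in time $C(\eta)\cdot\mathrm{poly}$.

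Call an assignment *conforming* if it has the same counts $n_{\theta,B}$ as this solution. Such an assignment satisfies (C1) and (C2) with the same $m_v$. It suffices to find one whose load is within $\tau$ of the load of $y$ in the $\ell_1$-norm. Then each $T(v,i)$ changes by at most $\tau$, which gives (C3) with $b=3$ if $m_v\ge1$. If $m_v=0$, the subtree of $v$ is empty and (C3) is trivial.

For fixed $n_{\theta,B}$, the equations defining these counts and the equations $\sum_oy_{i,o}=1$ describe a transportation polytope. So $y$ can be decomposed in polynomial time into a convex combination of conforming assignments. By Carathéodory's theorem, at most $R+1$ of them are needed to represent its load. Applying the following claim at most $R$ times gives one conforming assignment with total error at most $20R^3/q\le\tau$.

**Claim.** *Given conforming assignments $Y,Y'$ and a rational $\lambda\in[0,1]$, one can find in polynomial time a conforming assignment whose load is within $20R^2/q$ of $(1-\lambda)\,\mathrm{load}(Y)+\lambda\,\mathrm{load}(Y')$ in the $\ell_1$-norm.*

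*Proof.* All conforming assignments have the same bucket counts. When comparing their loads, we may therefore replace each displacement $a$ by its remainder $a-\lfloor q^2a\rfloor/q^2$. After this replacement, changing the option of one set changes the load by at most $2/q^2$.

For each type, form a digraph on the buckets. Each set of that type contributes an edge from its bucket under $Y$ to its bucket under $Y'$. In-degrees equal out-degrees, so the edges split into simple cycles, possibly of length one. Each has at most $9Rq^2$ edges.

Switching the sets of a cycle $Z$ from $Y$ to $Y'$ preserves conformity and changes the load by some vector $d_Z$. Choose a vertex of the nonempty polytope
$$\Bigl\{\mu:\ 0\le\mu_Z\le1,\ \ \sum_Z\mu_Zd_Z=\lambda\sum_Zd_Z\Bigr\}.$$
It has at most $R$ fractional coordinates. Switch the cycles with $\mu_Z=1$, and leave those with $\mu_Z=0$ unchanged.

Cut each fractional cycle into at most $9Rq$ paths of at most $q$ edges. Close each path into a short cycle by redirecting its last edge to its first bucket. A suitable option exists because all sets of one type have options in the same buckets. Give each short cycle the coefficient $\mu_Z$ of the cycle it came from. At most $9R^2q$ edges are redirected, so the weighted sum of the load changes moves by at most $18R^2/q$.

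Pass again to a vertex, now for the short cycles and their weighted sum, and switch exactly those with coefficient $1$. At most $R$ coefficients are fractional, and each short cycle changes the load by at most $2/q$. The resulting assignment is conforming, and its error is at most $18R^2/q+2R/q\le20R^2/q$. ∎
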